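\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Pro-isomorphic subgroups without functional equations]{A short
  proof that pro-isomorphic zeta functions need not satisfy local
  functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Berman and Klopsch found a torsion-free nilpotent group, of class $4$
  and Hirsch length $25$, whose pro-isomorphic zeta function has Euler
  factors without functional equations.

  We give a short proof of their formula for these factors, valid at
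  every prime.  The automorphisms of the underlying Lie algebra are read
  off from a single congruence, and the relevant sublattices are counted
  by one index computation.  Neither a Hall basis nor integration over
  an algebraic group is required.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nilpotent group $\Gamma$ that is finitely generated and
torsion-free.  A subgroup of finite index in $\Gamma$ is called
\emph{pro-isomorphic} if its profinite completion is isomorphic to that
of~$\Gamma$.  Writing $a_n^\wedge(\Gamma)$ for the number of such
subgroups of index $n$, Grunewald, Segal and Smith~\cite{GrSeSm88}
formed the \emph{pro-isomorphic zeta function}
\[
\zeta_\Gamma^\wedge(s) = \sum_{n=1}^\infty
\frac{a_n^\wedge(\Gamma)}{n^s} = \prod_p \zeta_{\Gamma,p}^\wedge(s),
\qquad \text{where} \quad \zeta_{\Gamma,p}^\wedge(s) = \sum_{r=0}^\infty
a_{p^r}^\wedge(\Gamma) p^{-rs},
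\]
and they proved that the factor at each prime $p$ is rational
in~$p^{-s}$.

Local zeta functions of groups often obey a functional equation: on
replacing $p$ by $p^{-1}$, they are multiplied by a factor
$\pm p^{b-cs}$.  Voll~\cite{Vo10} established this, at almost all
primes, for the zeta functions that count all subgroups of finite
index.  For normal subgroups it can fail; see~\cite{dSWo08}.  In the
pro-isomorphic case, du Sautoy and Lubotzky~\cite{dSLu96} and
Berman~\cite{Be11}, extending work of Igusa~\cite{Ig89}, obtained
functional equations under hypotheses on an associated algebraic group.
Berman and Klopsch~\cite{BeKl15} then showed that some hypothesis is
needed, by proving the following theorem for $p>3$.

\begin{theorem} \label{thm:main} For a suitable finitely generated
  torsion-free nilpotent group $\Gamma$ of class $4$ and Hirsch length
  $25$, the identity
  \[
  \zeta_{\Gamma,p}^\wedge(s) = \frac{1 + p^{285-102s} + 2p^{286-102s}
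    + 2p^{572-204s}}{(1 - p^{285-102s})(1 - p^{573-204s})}
  \]
  holds at every prime $p$.
\end{theorem}

The proof in~\cite{BeKl15} constructs an explicit basis of a Lie lattice
$\Lambda$ by Hall collection, and finds the algebraic automorphism group
of $\Lambda$ through successive comparisons of coefficients.  It then
evaluates a $p$-adic integral over that group, after verifying the
hypotheses of a reduction theorem from~\cite{dSLu96}.  Berman, Glazer
and Schein~\cite{BeGlSc22} later treated base extensions of $\Lambda$
within the same framework.

Our aim is a simpler proof.  We keep the Lie lattice $\Lambda$ of Berman
and Klopsch, whose design goes back to~\cite[Section~6]{Be11}, but we
use none of their results.  We assume only the Hausdorff formula, Witt's
dimension formula and basic facts about profinite completions.

Section~\ref{sec:reduction} passes from groups to Lie lattices.  It is a
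compressed form of the argument in~\cite[Section~2]{BeKl15}, arranged so
that the primes $2$ and $3$ are included.  In Section~\ref{sec:lattice}
we define $\Lambda$ and obtain the numbers $25$ and $102$ from Witt's
formula and symmetry.  The main simplifications come in the last two
sections.  In Section~\ref{sec:aut} all automorphisms are found by
sorting one congruence according to the degree in one generator.  In
Section~\ref{sec:zeta} we observe that the relevant generating triples
form a coset of a $\Z_p$-lattice, so that the number of sublattices they
generate is an index.  Counting subobjects through their generating
tuples is an idea from~\cite{GrSeSm88}.

Commutators are left-normed, maps act on the right, and $\gamma_i$
denotes the $i$th term of the lower central series.

\section{Reduction to Lie lattices} \label{sec:reduction}

Take a $\Z$-Lie lattice $\Lambda$ of nilpotency class~$4$.  The
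Hausdorff formula turns every nilpotent Lie algebra over $\Q$ into a
group; see~\cite[Chapters~9 and~10]{Kh98}.  For $\Q \otimes \Lambda$
with the rescaled bracket $6[\cdot,\cdot]$, the group law is
\begin{equation} \label{equ:star}
  u * v = u + v + 3[u,v] - 3[u,v,u] + 3[u,v,v] - 9[u,v,u,v].
\end{equation}
The $n$th power of $u$ is $nu$, for $n \in \Z$.  As the coefficients
in~\eqref{equ:star} are integers, $\Gamma = (\Lambda,*)$ is a
torsion-free subgroup.

\begin{proposition} \label{pro:reduction} The group $\Gamma$ is finitely
  generated and nilpotent of class $4$, and its Hirsch length is the
  rank of~$\Lambda$.  For every prime $p$,
  \[
  \zeta_{\Gamma,p}^\wedge(s) = \sum_M \lvert L : M \rvert^{-s},
  \]
  where $M$ runs through the Lie sublattices of $L = \Z_p \otimes
  \Lambda$ that are isomorphic to~$L$.
\end{proposition}

\begin{proof}
  The sets $\Lambda \cap \gamma_i(\Q \otimes \Lambda)$ form a central
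  series of $\Gamma$, and $*$ induces addition on each factor.  A group
  commutator of length $4$ is $6^3$ times the corresponding Lie
  commutator.  This gives the first assertion.

  Reduction modulo $p^r$ maps $\Gamma$ homomorphically onto the finite
  $p$-group $(\Lambda/p^r\Lambda,*)$.  The kernel consists of $p^r$th
  powers, so it lies in every normal subgroup of index~$p^r$.  Hence the
  pro-$p$ completion of $\Gamma$ is $G = (L,*)$.  The profinite
  completion of $\Gamma$ is the product of its Sylow subgroups, and the
  completion of a subgroup of finite index is its closure there.
  Therefore $\zeta_{\Gamma,p}^\wedge(s)$ counts, by index, the open
  subgroups of $G$ isomorphic to~$G$; cf.~\cite{GrSeSm88}.

  We claim that $G$ and $L$ have the same continuous endomorphisms.  A
  Lie endomorphism clearly preserves~$*$.  For the converse we use
  limits, as in Lazard's theory~\cite{La65}.  A continuous endomorphism
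  $\varphi$ of $G$ commutes with multiplication by integers $n \neq 0$,
  and so it preserves the operation
  \[
  (u,v) \mapsto n^{-1}(nu * nv) \in u + v + 3n[u,v] + n^2 L.
  \]
  Letting $n$ tend to $0$ in $\Z_p$, we see that $\varphi$ is additive,
  hence $\Z_p$-linear.  Now subtract $u+v$, divide by $n$ and let $n$
  tend to $0$ again.  This yields $3[u,v]\varphi = 3[u\varphi,v\varphi]$
  and proves the claim.

  Taking images of injective endomorphisms, we find that the closed
  subgroups isomorphic to $G$ and the Lie sublattices isomorphic to $L$
  are the same subsets~$M$.  Each of them contains some $p^r L$, and its
  index is $\lvert L/p^rL \rvert / \lvert M/p^rL \rvert$ in either
  sense.
\end{proof}

The same proof works with any positive multiple of $6$ in place of~$6$.
The choice $24$ gives the group considered in~\cite{BeKl15}.

\section{The Lie lattice $\Lambda$} \label{sec:lattice}

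Over a field $k$ of characteristic $0$, let $\ff = \ff_1 \oplus \dots
\oplus \ff_4$ be the free nilpotent Lie algebra of class $4$ on $X,Y,Z$,
graded by degree.  Let $\fe = \fe_1 \oplus \dots \oplus \fe_4$ be the
subalgebra generated by $Y,Z$.  By Witt's formula (see~\cite{Re93}), the
components of $\ff$ have dimensions $3,3,8,18$, and those of $\fe$ have
dimensions $2,1,2,3$.

For $U, T_1, \dots, T_r \in \ff_1$ put $U \cdot T_1 \cdots T_r =
[U,T_1,\dots,T_r]$, and extend this linearly to non-commutative
polynomials.  If $f$ is a Lie polynomial, then $U \cdot f = [U,f]$ by
the Jacobi identity.  The next lemma is an elementary part of Lazard's
elimination theorem; cf.~\cite{Re93}.

\begin{lemma} \label{lem:words} If $(U,S,T)$ is a basis of $\ff_1$, then
  $U \cdot f \neq 0$ for every non-zero non-commutative polynomial $f$
  in $S,T$ of degree at most~$3$.
\end{lemma}

\begin{proof}
  Expand $U \cdot f$ in the free associative algebra on $U,S,T$,
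  truncated beyond degree~$4$.  The terms beginning with $U$ add up
  to~$Uf$.
\end{proof}

Following~\cite{BeKl15}, we put
\[
R(X,Y,Z) = [Y,Z,Y] - [Y,X,X,X]
\]
and let $\fr$ be the ideal generated by $R_1 = R(X,Y,Z)$ and $R_2 =
R(X,Z,Y)$.  The components of degree $3$ of $R_1,R_2$ form a basis
of~$\fe_3$, and $[\fe_3,\ff_1] = [X,\fe_3] \oplus \fe_4$.  Thus
\begin{equation} \label{equ:ideal}
  \fr = kR_1 \oplus kR_2 \oplus [X,\fe_3] \oplus \fe_4, \qquad
  \fr \cap \ff_4 = [X,\fe_3] \oplus \fe_4.
\end{equation}
By Lemma~\ref{lem:words}, $[X,\fe_3]$ has dimension~$2$.  Hence $\fg =
\ff/\fr$ has dimension $32 - 7 = 25$, and its class is $4$ because
$\ff_4 \not\subseteq \fr$.

Denote the images of $X,Y,Z$ in $\fg$ by $x,y,z$.  We define $\Lambda$
to be the Lie ring generated by $x,y,z$ when $k = \Q$.  It is a $\Z$-Lie
lattice of rank $25$ and class $4$, and $\fg = k \otimes \Lambda$ for
every~$k$.  Interchanging $y$ and $z$ gives an automorphism
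of~$\Lambda$.

\begin{lemma} \label{lem:det} Let $a,b,c \in k^\times$ satisfy $a^3 =
  bc$.  Then $(x,y,z) \mapsto (ax,by,cz)$ defines an automorphism
  $\delta(a,b,c)$ of~$\fg$.  Every endomorphism of $\fg$ that agrees
  with it on $\fg/\gamma_2(\fg)$ has determinant $a^{102}$.
\end{lemma}

\begin{proof}
  The corresponding automorphism of $\ff$ multiplies $R_1$ by $b^2c$ and
  $R_2$ by $bc^2$, so it preserves~$\fr$.  Its determinant on $\ff$ is a
  symmetric monomial in $a,b,c$ of degree $1 \cdot 3 + 2 \cdot 3 + 3
  \cdot 8 + 4 \cdot 18 = 105$, that is, $(abc)^{35} = a^{140}$.  In the
  same way its determinants on $\fe_3$ and $\fe_4$ are $(bc)^3$ and
  $(bc)^6$.  By~\eqref{equ:ideal}, its determinant on $\fr$ is
  \[
  (bc)^3 \cdot a^2 (bc)^3 \cdot (bc)^6 = a^{38}.
  \]
  So $\det \delta(a,b,c) = a^{102}$.  Finally, the action of an
  endomorphism on $\fg/\gamma_2(\fg)$ determines its action on each
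  $\gamma_i(\fg)/\gamma_{i+1}(\fg)$, and hence its determinant.
\end{proof}

\section{The automorphisms of $k \otimes \Lambda$} \label{sec:aut}

Let $\fc$ be the subspace of $\fg$ spanned by $[y,z]$ and
$\gamma_3(\fg)$.  The following description of the automorphisms is
equivalent to the one in~\cite[Section~4]{BeKl15}.

\begin{theorem} \label{thm:aut} Let $x',y',z' \in \fg$ be linearly
  independent modulo $\gamma_2(\fg)$.  Then $(x,y,z) \mapsto (x',y',z')$
  defines an automorphism of $\fg$ if and only if, possibly after
  interchanging $y'$ and $z'$,
  \begin{equation} \label{equ:shape}
    x' \in ax + \gamma_2(\fg), \quad
    y' \in b(y + \lambda [x,y]) + \fc, \quad
    z' \in c(z + \lambda [x,z]) + \fc
  \end{equation}
  for some $\lambda \in k$ and some $a,b,c \in k^\times$ with $a^3 = bc$.
\end{theorem}

\begin{proof}
  Choose lifts $X',Y',Z' \in \ff$.  Their components $X_1,Y_1,Z_1$ of
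  degree $1$ form a basis of~$\ff_1$.  Since $x',y',z'$ generate $\fg$,
  the assignment defines an automorphism exactly when
  \begin{equation} \label{equ:relations}
    R(X',Y',Z') \in \fr \qquad \text{and} \qquad R(X',Z',Y') \in \fr.
  \end{equation}

  First we show that~\eqref{equ:relations} forces $Y_1,Z_1 \in \fe_1$.
  In degree $3$ it gives $[Y_1,Z_1,Y_1] \in \fe_3$, and this commutator
  is non-zero by Lemma~\ref{lem:words}.  If $Y_1,Z_1$ spanned a plane
  other than $\fe_1$, we could project $\ff_1$ onto that plane along a
  line in~$\fe_1$.  The induced endomorphism of $\ff$ would fix
  $[Y_1,Z_1,Y_1]$.  But it would map $\fe_1$ into a line and so
  annihilate $\fe_3$, a contradiction.

  For both implications we may therefore assume that $Y_1,Z_1$ is a
  basis of~$\fe_1$.  Write $X_1 = aX + T$ and $[Y_1,Z_1] = d[Y,Z]$, with
  $a,d \in k^\times$ and $T \in \fe_1$.  There are $U,V \in \fe_1$ with
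  \[
  Y' \equiv Y_1 + [X,U], \qquad Z' \equiv Z_1 + [X,V] \pmod{\fe_2 +
    \gamma_3(\ff)}.
  \]
  Put $H = Y_1Z_1 - Z_1Y_1$.  Multilinearity gives, modulo $\fe_4$,
  \[
  [Y',Z',Y'] \equiv d[Y,Z,Y_1] + X \cdot (UZ_1Y_1 - VY_1Y_1 - UH).
  \]
  Let $\sigma$ be the linear map on $\fe_1$ that fixes $Y$ and
  negates~$Z$.  The relations $R_1,R_2$ say that $[Y,Z,W] \equiv
  [W\sigma,X,X,X]$ modulo $\fr$, for all $W \in \fe_1$.  Hence, modulo
  $\fr$,
  \begin{equation} \label{equ:key}
    \begin{split}
      R(X',Y',Z') \equiv {} & d[Y_1\sigma,X,X,X] - [Y_1,X_1,X_1,X_1] \\
      & + X \cdot \big( (UZ_1 - VY_1)Y_1 - UH \big).
    \end{split}
  \end{equation}
  The same holds with the roles of $Y'$ and $Z'$ exchanged, which
  replaces $d$ by~$-d$.

  Suppose that~\eqref{equ:relations} holds.  The right-hand side
  of~\eqref{equ:key} then lies in $\fr \cap \ff_4$.
  By~\eqref{equ:ideal}, its components of degrees $3$ and $2$ in $X$
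  vanish, and its component of degree $1$ in $X$ lies in $[X,\fe_3]$.
  We apply Lemma~\ref{lem:words} to each in turn.

  \emph{Degree $3$.}  We get $(d\,Y_1\sigma - a^3Y_1) \cdot XXX = 0$, so
  $d\,Y_1\sigma = a^3Y_1$.  Likewise $-d\,Z_1\sigma = a^3Z_1$.  Thus
  $Y_1,Z_1$ are independent eigenvectors of~$\sigma$.  After
  interchanging $Y'$ and $Z'$ if necessary, we have $Y_1 = bY$ and $Z_1
  = cZ$, and then $a^3 = d = bc$.

  \emph{Degree $2$.}  We get $Y_1 \cdot (TXX + XTX + XXT) = 0$, and
  likewise for~$Z_1$.  If $T \neq 0$, then $(Y_1,X,T)$ or $(Z_1,X,T)$ is
  a basis of $\ff_1$, contradicting the lemma.  So $T = 0$.

  \emph{Degree $1$.}  As $T=0$, only the last term of~\eqref{equ:key}
  contributes.  Hence $(UZ_1 - VY_1)Y_1 - UH$ is a Lie polynomial of
  degree $3$ in $Y,Z$.  Like $H$, it vanishes when $Y$ and $Z$ are made
  to commute.  So $UZ_1 = VY_1$ in the commutative polynomial ring,
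  which means that $U = \lambda Y_1$ and $V = \lambda Z_1$ for some
  $\lambda \in k$.  This proves~\eqref{equ:shape}.

  Conversely, assume~\eqref{equ:shape}.  Then the first two terms on the
  right of~\eqref{equ:key} cancel, and the third is $\lambda X \cdot
  (HY_1 - Y_1H) \in [X,\fe_3]$.  This gives the first condition
  in~\eqref{equ:relations}.  The second follows by the symmetry between
  $Y$ and~$Z$.
\end{proof}

\section{Computation of the local zeta functions} \label{sec:zeta}

We now take $k = \Q_p$, for an arbitrary prime $p$, and put
\[
L = \Z_p \otimes \Lambda, \qquad L_2 = L \cap \gamma_2(\fg), \qquad C =
L \cap \fc.
\]
The lattice $L$ is spanned by the commutators in $x,y,z$.  So an
endomorphism of $\fg$ maps $L$ into itself exactly when it sends $x,y,z$
into~$L$.  Moreover, as $\fr \subseteq \gamma_3(\ff)$,
\begin{equation} \label{equ:split}
  L = \Z_p x \oplus \Z_p y \oplus \Z_p z \oplus L_2, \qquad
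  L_2 = \Z_p [x,y] \oplus \Z_p [x,z] \oplus C.
\end{equation}

For integers $i,j,n \geq 0$ with $i+j = 3n$, let $E_{ij}$ be the set of
Lie endomorphisms of $L$ that agree with $\delta(p^n,p^i,p^j)$
on~$L/L_2$.  By Lemma~\ref{lem:det}, they have determinant $p^{102n}$.

\begin{proposition} \label{pro:count} Each Lie sublattice $M \cong L$ of
  $L$ is the image of an element of $E_{ij}$ for exactly one pair
  $(i,j)$.  The number of sublattices that belong to $(i,j)$ is
  $p^{285n + \min\{i,j\}}$, and each has index $p^{102n}$.
\end{proposition}

\begin{proof}
  Write $M = L\varphi$ with $\varphi$ an automorphism of $\fg$, and
  apply Theorem~\ref{thm:aut}.  Without changing $M$, we may precede
  $\varphi$ by the interchange of $y$ and $z$, and by any
  $\delta(a,b,c)$ with $a,b,c \in \Z_p^\times$.  This moves $\varphi$
  into some~$E_{ij}$.  The image of $M$ in $L/L_2$ determines $(i,j)$,
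  and the index of $M$ is given by the determinant.

  Fix $(i,j)$, put $m = \min\{i,j\}$, and identify each endomorphism
  $\varphi$ with the triple $(x\varphi,y\varphi,z\varphi) \in L^3$.
  By~\eqref{equ:split}, the parameter $\lambda$ in~\eqref{equ:shape}
  ranges over $p^{-m}\Z_p$.  Theorem~\ref{thm:aut} thus says that
  \[
  E_{ij} = (p^nx,p^iy,p^jz) + A_{ij}, \qquad A_{ij} = B \oplus \Z_p
  e_{ij},
  \]
  where
  \[
  B = L_2 \times C \times C, \qquad e_{ij} = \big( 0,\, p^{i-m}[x,y],\,
  p^{j-m}[x,z] \big).
  \]
  Two elements $\varphi,\psi \in E_{ij}$ have the same image exactly
  when $\psi \in E_{00}\varphi$, because $E_{00}$ is the group of
  automorphisms of $L$ that act trivially on~$L/L_2$.  In terms of
  triples, $E_{00}\varphi = \varphi + A_{00}\varphi$, with $\varphi$
  applied to $A_{00}$ componentwise.  In particular $A_{00}\varphi
  \subseteq A_{ij}$.

  We compute the index of this sublattice.  The map $\varphi$ preserves
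  $L_2$ and~$C$.  Its determinant is $p^{102n}$ on $L$, it is $p^{n+i+j}
  = p^{4n}$ on $L/L_2$, and it is $p^{n+i}p^{n+j} = p^{5n}$ on $L_2/C$.
  Hence $\lvert L_2 : L_2\varphi \rvert = p^{98n}$ and $\lvert C :
  C\varphi \rvert = p^{93n}$.  Also $e_{00}\varphi \equiv p^{n+m}e_{ij}$
  modulo~$B$.  Therefore
  \[
  \lvert A_{ij} : A_{00}\varphi \rvert = p^{98n} \cdot p^{93n} \cdot
  p^{93n} \cdot p^{n+m} = p^{285n+m},
  \]
  independently of~$\varphi$.  The classes $E_{00}\varphi$ partition
  $E_{ij}$, and each occupies the proportion $p^{-(285n+m)}$ of its
  additive Haar measure.  So there are $p^{285n+m}$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Gamma = (\Lambda,*)$ and $t = p^{285-102s}$.  By
  Propositions~\ref{pro:reduction} and~\ref{pro:count}, the group
  $\Gamma$ has the required class and Hirsch length, and
  \[
  \zeta_{\Gamma,p}^\wedge(s) = \sum_{\substack{i,j \geq 0 \\ 3 \mid
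      i+j}} p^{\min\{i,j\}} \, t^{(i+j)/3}.
  \]
  Each pair with $i \leq j$ in this sum arises uniquely from one of
  $(0,0)$, $(1,2)$, $(2,4)$ by adding non-negative integer multiples of
  $(0,3)$ and $(3,3)$.  The pairs with $i=j$ are the multiples of
  $(3,3)$.  By symmetry in $i$ and $j$, the sum equals
  \[
  \frac{2(1 + pt + p^2t^2)}{(1-t)(1-p^3t^2)} - \frac{1}{1-p^3t^2} =
  \frac{1 + t + 2pt + 2p^2t^2}{(1-t)(1-p^3t^2)}.
  \]
  Substituting for $t$ gives the stated formula.
\end{proof}

Replacing $p$ by $p^{-1}$ also inverts $t$, and so multiplies this
function by
\[
pt \cdot \frac{2 + (2p+p^2)t + p^2t^2}{1 + (1+2p)t + 2p^2t^2}.
\]
The fraction tends to $2$ as $t \to 0$ and to $1/2$ as $t \to \infty$.
Hence the multiplier is not a monomial in $t$, and no functional
equation holds.

\begin{thebibliography}{99}

\bibitem{Be11} M.~N. Berman, \emph{Uniformity and functional equations
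    for local zeta functions of $\mathfrak{K}$-split algebraic groups},
  Amer. J. Math. \textbf{133} (2011), 1--27.

\bibitem{BeGlSc22} M.~N. Berman, I. Glazer and M.~M. Schein,
  \emph{Pro-isomorphic zeta functions of nilpotent groups and Lie rings
    under base extension}, Trans. Amer. Math. Soc. \textbf{375} (2022),
  1051--1100.

\bibitem{BeKl15} M.~N. Berman and B. Klopsch, \emph{A nilpotent group
    without local functional equations for pro-isomorphic subgroups},
  J. Group Theory \textbf{18} (2015), 489--510; arXiv:1408.6669.

\bibitem{dSLu96} M.~P.~F. du Sautoy and A. Lubotzky, \emph{Functional
    equations and uniformity for local zeta functions of nilpotent
    groups}, Amer. J. Math. \textbf{118} (1996), 39--90.

\bibitem{dSWo08} M. du Sautoy and L. Woodward, \emph{Zeta functions of
    groups and rings}, Lecture Notes in Math. \textbf{1925}, Springer,
  2008.

\bibitem{GrSeSm88} F.~J. Grunewald, D. Segal and G.~C. Smith,
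  \emph{Subgroups of finite index in nilpotent groups}, Invent. Math.
  \textbf{93} (1988), 185--223.

\bibitem{Ig89} J.-I. Igusa, \emph{Universal $p$-adic zeta functions and
    their functional equations}, Amer. J. Math. \textbf{111} (1989),
  671--716.

\bibitem{Kh98} E.~I. Khukhro, \emph{$p$-Automorphisms of finite
    $p$-groups}, London Math. Soc. Lecture Note Ser. \textbf{246},
  Cambridge University Press, 1998.

\bibitem{La65} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ.
  Math. Inst. Hautes \'Etudes Sci. \textbf{26} (1965).

\bibitem{Re93} C. Reutenauer, \emph{Free Lie algebras}, Oxford
  University Press, 1993.

\bibitem{Vo10} C. Voll, \emph{Functional equations for zeta functions of
    groups and rings}, Ann. of Math. (2) \textbf{172} (2010),
  1181--1218.

\end{thebibliography}

\end{document}
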